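\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\rNW}{\mathrm{NW}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Negative truncations of quadratic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove three results on negative values of the Dirichlet series for
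$L(\frac12,\chi_d)$, smoothly truncated at length $D^\delta$ with
$d\asymp D$. Hough found values below
$-\exp(c\sqrt{\log D/\log\log D})$ when $\delta<\frac29$. Our first result
gains a factor $\sqrt{\log\log\log D}$ in the exponent, unconditionally,
for every $0<\delta<1$ other than $\frac12$. The second gives explicit
constants in terms of a zero-free half-plane. The third proves Hough's
bound with any $c<1$, uniformly in the length and including
$\delta=\frac12$. On the Generalized Riemann Hypothesis the range
$0<\delta<1$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Soundararajan's resonance method \cite{S08} finds large values in a family
of $L$-functions by averaging against the square of a Dirichlet polynomial.
If the family has conductor $D$, a polynomial whose length is a power of $D$
produces values of size\footnote{We write $\log_j$ for the $j$-fold iterated
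logarithm.} $\exp(c\sqrt{\log D/\log_2D})$. For the zeta function,
Bondarenko and Seip \cite{BS17} gained the square root of a third logarithm
in the exponent by using a sparse and much longer resonator; see also de la
Bret\`eche and Tenenbaum \cite{BT19}. On the Generalized Riemann Hypothesis
(GRH), Darbar and Maiti \cite{DM} and Dong, Wang, Zhang and Zhao \cite{DWZZ}
obtained the same gain for quadratic characters. We use long and short
resonators to find large \emph{negative} values of a sum whose coefficients
are positive.

Throughout, $\phi:\bR^+\to[0,1]$ is a fixed smooth function which equals $1$
near $0$ and vanishes beyond $1$. For a fundamental discriminant $d>1$ put
\begin{equation}
 T_d(x)=\sum_n\frac{\chi_d(n)}{\sqrt n}\,\phi\Big(\frac nx\Big).
\end{equation}
This truncates $L(\frac12,\chi_d)$, which is non-negative on GRH.
Nevertheless Hough \cite[Theorem 1]{H16} showed that for $0<\delta<\frac29$
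and large $D$ there is $d\asymp D$ with
\begin{equation}\label{hough}
 T_d(D^\delta)<-\exp\bigg(\sqrt{\frac{\eta\log D}{\log_2D}}\bigg),
\end{equation}
where $\eta=0.36845\min(\frac\delta2,\frac1{18}-\frac\delta4)<0.014$. He
suggested that such a bound might hold for all $\delta<\frac12$, and asked
what happens when $\delta=\frac12+o(1)$. We know of no later improvement of
\eqref{hough}. Negative truncations at $s=1$ are studied in
\cite{GS07,KM}, and sign changes in the random model for $T_d$ in \cite{AX}.

Our first result improves both the range and the order of magnitude in
\eqref{hough}.

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let
$0<\delta<1$, $\delta\ne\frac12$, let $\gamma$ be the distance from $\delta$
to $\{0,\frac12,1\}$, and put $\eta=c_0\gamma/(\log\gamma)^2$. For every
large $D$ some fundamental discriminant $d\in[D,2D]$ satisfies
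\begin{equation}\label{main_bound}
 T_d(D^\delta)<-\exp\bigg(\sqrt{\frac{\eta\log D\,\log_3D}{\log_2D}}\bigg).
\end{equation}
\end{theorem}

The proof averages over products of two primes, a family in which every
$\chi_d(n)$ has non-negative mean. To get a negative sign from this, we
multiply $T_d$ by a non-negative weight, chosen so that \emph{all} the early
coefficients of the product are negative. The large sieve handles the
remaining coefficients.

A zero-free half-plane leads to much better constants. Put
\begin{equation}\label{def_beta}
 \beta=\tfrac12-\delta\quad\text{if }\delta<\tfrac12,\qquad
 \beta=\tfrac\delta2-\tfrac14\quad\text{if }\delta>\tfrac12.
\end{equation}

\begin{theorem}\label{zero_free}
Let $0<\delta<1$, $\delta\ne\frac12$, and $\frac34\le\Theta<1$. Suppose that
$L(s,\chi)\neq0$ in $\Re s>\Theta$ for every real non-principal $\chi$. Then
the conclusion of Theorem \ref{main} holds for each
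$0<\eta<4\min(1-\Theta,\beta)$. On GRH it holds for each $0<\eta<4\beta$.
\end{theorem}

\begin{rem}
The recent preprint \cite{O26} proves this hypothesis with $\Theta=\frac78$.
With that input, any $\eta<\frac12$ is admissible for $\delta\le\frac38$ and
for $\delta\ge\frac34$. None of our proofs uses \cite{O26}.
\end{rem}

Our last result is uniform in the length. The parameter $\kappa$ lets the
length vary with $d$.

\begin{theorem}\label{uniform}
Fix $\kappa\in[0,1]$. Let $D\to\infty$ and suppose that
\begin{equation}\label{range}
 \min(x,D/x)\ge\exp\big(\sqrt{\log D}\,(\log_2D)^4\big).
\end{equation}
Then, uniformly in $x$, some fundamental discriminant $d\in[D,2D]$ satisfies
\begin{equation}
 T_d\big(x(d/D)^\kappa\big)<
 -\exp\bigg((1+o(1))\sqrt{\frac{2\log\max(x,D/x)}{\log_2D}}\bigg).
\end{equation}
\end{theorem}

Thus \eqref{hough} holds for every $0<\delta<1$ and every
$\eta<2\max(\delta,1-\delta)$. The theorem also answers Hough's question:
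large negative values persist at $\delta=\frac12+o(1)$. Taking
$\kappa=\frac12$, they occur even for $T_d(C\sqrt d)$ with any fixed $C>0$,
although the approximate functional equation expresses
$\frac12L(\frac12,\chi_d)$ as a sum of this shape with a cutoff of unbounded
support.

\begin{rem}
On GRH one has $T_d(x)\ge-O(\min(x,d/x)^{1/2})$, by Proposition
\ref{duality}. So $\delta<1$ is then necessary, and \eqref{range} is sharp
apart from the power of $\log_2D$.
\end{rem}

\begin{rem}
We have not proved \eqref{main_bound} at $\delta=\frac12$. There the product
of $T_d$ with our weight is longer than $D$, and the large sieve saves
nothing. We also make no claim that \eqref{main_bound} is the true order of
the most negative value.
\end{rem}

\section*{Notation and conventions}

The letter $\epsilon$ denotes an arbitrarily small positive number, which
may change from line to line. Implied constants may depend on $\epsilon$,
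$\phi$ and other fixed parameters unless they are called absolute. A starred
sum runs over square-free integers, and $\tau(n)$ is the divisor function.
We write $\oint_{(c)}=\frac1{2\pi i}\int_{\Re s=c}$ and
$\tilde f(s)=\int_0^\infty f(y)y^{s-1}dy$. The function
$s\tilde\phi(s)=-\int\phi'(y)y^sdy$ is entire of exponential type, equals
$1$ at $0$, and decays rapidly in vertical strips. The functional equation
is
\begin{equation}\label{FE}
 L(\tfrac12+s,\chi_d)=d^{-s}\Delta(s)L(\tfrac12-s,\chi_d),\qquad
 \Delta(s)=\pi^s\frac{\Gamma(\frac14-\frac s2)}{\Gamma(\frac14+\frac s2)}.
\end{equation}

We use two estimates of Heath-Brown. By \cite[Theorem 1]{HB95} and quadratic
reciprocity, for any complex $a_n$,
\begin{equation}\label{LS}
 \sumstar_{0<|k|\le K}\Big|\sumstar_{\substack{n\le N\\ n\text{ odd}}}
 a_n\Big(\frac kn\Big)\Big|^2\ll(KN)^\epsilon(K+N)\sum_n|a_n|^2.
\end{equation}
By \cite[Theorem 2]{HB95} and Cauchy--Schwarz, for fixed
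$\frac12\le\sigma<1$,
\begin{equation}\label{second}
 \sum_\chi|L(\sigma+it,\chi)|^2\ll K^{1+\epsilon}(1+|t|),
\end{equation}
where $\chi$ runs over the real primitive characters of conductor at most
$K$.

\section{The resonance method}

A \emph{polynomial} will mean a finite sum $W=\sum^*_lw(l)z_l$ with real
coefficients, where $z_l=\prod_{p\mid l}z_p$. Polynomials are multiplied
using $z_p^2=1$, so that
\[
 z_lz_m=z_{l\triangle m},\qquad l\triangle m=lm/(l,m)^2.
\]
They are always put in this reduced form before numbers are substituted for
the $z_p$. Substitution respects a product whenever each variable common to
the two factors takes a value $\pm1$. We write $W(\chi)=\sum w(l)\chi(l)$
and $\|W\|_2^2=\sum w(l)^2$, and $W\succeq W'$ means that $W-W'$ has
non-negative coefficients.

We call $W$ a \emph{weight} if $W(z)\ge0$ whenever every $z_p=\pm1$. Squares
are weights, and so are products of weights. Since $W$ is affine in each
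variable, a weight satisfies $W(\chi)\ge0$ for every real character $\chi$,
even if some $\chi(p)$ vanish.

Both of our resonators rest on the following observation. Let $r\ge0$ be
multiplicative and supported on the square-free products of finitely many
primes. Put
\[
 \Pi=\prod_p(1+r(p)^2),\qquad r'(p)=\frac{2r(p)}{1+r(p)^2}.
\]
Given numbers $0<h_p\le p^{-1/2}$, assign to the pair $(m,m')$ the mass
$r(m)r(m')\prod_{p\mid m\triangle m'}h_p$. The total mass is
$\Pi\prod_p(1+r'(p)h_p)$, and the resulting probability measure satisfies
\begin{equation}\label{prob}
 \Prob(p\mid mm')\le r(p)^2+\frac{2r(p)}{\sqrt p},\qquad
 \Prob(p\mid m\triangle m')\le\frac{2r(p)}{\sqrt p}.
\end{equation}

The function $r$ in the next lemma is essentially that of \cite{BS17}, and
the constant $2$ is the one found in \cite{BT19} for square-free GCD sums.
Passing to an eigenvector in order to get an inequality between coefficients
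is an idea from the spectral proofs of the linear programming bound for
codes \cite{FT05,NS09}.

\begin{lemma}[Long resonator]\label{long}
For large $N$ there is a polynomial $R\succeq0$ with $\|R\|_2=1$, having at
most $N$ terms and involving only primes $p\le(\log N)^{11/10}$, such that
$QR^2\succeq\sL R^2$, where
\[
 Q=\sumstar_{\log n\le(\log N)^{2/3}}\frac{z_n}{\sqrt n},\qquad
 \sL=\exp\bigg((2+o(1))\sqrt{\frac{\log N\log_3N}{\log_2N}}\bigg).
\]
\end{lemma}

\begin{proof}
Fix a small $\theta>0$. Put $L^2=(1-\theta)\log N\log_2N/\log_3N$ and
$v_p=\log(p/L^2)$. Define
\[
 r(p)=\frac L{v_p\sqrt p}\qquad\text{when}\quad
 \log_3N\le v_p\le\frac{\log_2N}{\log_3N},
\]
and $r(p)=0$ otherwise. On this range $\log p\sim\log_2N$ and
$b(p):=-2\log r(p)\sim v_p$. The prime number theorem gives
$\sum 1/(pv_p)\sim\log_3N/\log_2N$. Hence
\[
 \sum_p\frac{r(p)}{\sqrt p}\sim\sqrt{\frac{(1-\theta)\log N\log_3N}{\log_2N}},
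 \qquad\sum_pr(p)^2b(p)\sim(1-\theta)\log N,\qquad\Pi=N^{o(1)}.
\]
Let $\sM=\{m:r(m)^2\ge N^{\theta/2-1}\}$. Then
$|\sM|\le N^{1-\theta/2}\Pi\le N$.

Take $h_p=p^{-1/2}$ in \eqref{prob}. By Markov's inequality, with
probability at least $\theta/3$ we have both
\[
 \sum_{p\mid mm'}b(p)\le(1-\tfrac\theta2)\log N,\qquad
 \log(m\triangle m')\le(\log N)^{2/3}.
\]
The first condition implies $m,m'\in\sM$. Consider the symmetric
non-negative matrix indexed by $\sM$ whose $(m,m')$ entry is the coefficient
of $z_{m\triangle m'}$ in $Q$. Testing it on the vector $(r(m))_{m\in\sM}$
shows that its largest eigenvalue is at least
\[
 \sL:=\frac\theta3\prod_p\Big(1+\frac{r'(p)}{\sqrt p}\Big)
 =\exp\Big((2+o(1))\sum_p\frac{r(p)}{\sqrt p}\Big).
\]
By Perron--Frobenius this eigenvalue has a non-negative unit eigenvector,
which we take as the coefficients of $R$. Then $QR\succeq\sL R$. Multiply by
$R$ and let $\theta\to0$ slowly.
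\end{proof}

For Theorem \ref{uniform} we use the resonator of \cite{S08}. It will be
evaluated at the point $h(s)=(h_p(s))_p$, where for $|\Re s|\le\frac14$
\begin{equation}\label{def_h}
 h_p(s)=\frac{p^{1/2-s}}{p+1-p^{-1-2s}}=\frac{1+O(1/p)}{p^{1/2+s}},
 \qquad|h_p(s)|\le p^{-1/2-\Re s}.
\end{equation}

\begin{lemma}[Short resonator]\label{short}
Fix $0<\theta<1$ and put $\sigma_0^{-1}=\sqrt{\log N\log_2N}\log_3N$. For
large $N$ there is a weight $V$, supported on odd $l\le N^2$ and involving
only primes $p\le\exp((\log_2N)^2)$, with constant term at most $1$ and
$\|V\|_2\le N^{o(1)}$, such that
\[
 |V(h(s))|\ll\sL\quad\text{if }|\Re s|\le\sigma_0,\qquad
 |V(h(s))|\gg\sL\quad\text{if }|s|=o(\sigma_0).
\]
Here $\sL=\exp\big((2+o(1))\sqrt{(1-\theta)\log N/\log_2N}\big)$.
\end{lemma}

\begin{proof}
Put $L^2=(1-\theta)\log N\log_2N$. Let $r(p)=L/(\sqrt p\log p)$ for
$L^2\le p\le\exp((\log L)^2)$, and $r(p)=0$ otherwise. By the prime number
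theorem
\[
 \sum_p\frac{r(p)}{\sqrt p}\sim\frac L{\log_2N},\qquad
 \sum_pr(p)^2\log p\sim(1-\theta)\log N,\qquad
 \sum_p\frac{r(p)\log p}{\sqrt p}\ll\frac1{\sigma_0}.
\]
Take $V=\Pi^{-1}\big(\sum_{m\le N}r(m)z_m\big)^2$ and
$\sL=\prod_p(1+r'(p)/\sqrt p)$. All the upper bounds follow from
$0\preceq V\preceq\prod_p(1+r'(p)z_p)$. Apply \eqref{prob} with
$h_p=h_p(0)$. By Markov's inequality $\sum_{p\mid mm'}\log p\le\log N$ with
probability at least $\theta/2$, so $V(h(0))\gg\sL$. Finally, Cauchy's
estimate gives $V(h(s))=V(h(0))+O(\sL|s|/\sigma_0)$ for
$|s|\le\sigma_0/2$.
\end{proof}

\subsection{The mollifier}

As in \cite{H16}, we want a weight whose Dirichlet series is very small at
$s=0$ although some of its partial sums are not small.

\begin{lemma}\label{mollifier}
Let $J$ be an integer exceeding an absolute constant, and let
$\log y\ge J^2$. There is a weight $M=\sum\nu(l)z_l$, involving only primes
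in $(y,y^e]$ and supported on $l\le y^{6J}$, with $\nu(1)=1$,
$\nu(l)\ll_Jl^{-1/2}$ and $\|M\|_2^2\le3^J$. If $z_p=\zeta_p/\sqrt p$ with
complex $|\zeta_p|\le16$, then, with absolute implied constants,
\begin{enumerate}
 \item[i.] $|M(z)|\ll e^{16\sqrt J}$;
 \item[ii.] $|M(z)|\ll e^{-\sqrt J/2}$ if every $\Re\zeta_p\ge\frac12$;
 \item[iii.] $|M(z)|\gg1$ if every $\Re\zeta_p\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le j\le J$ let $\sP_j$ be the set of primes with
$e^{(j-1)/J}<\log p/\log y\le e^{j/J}$. By Mertens' theorem
$\sigma_j^2:=\sum_{p\in\sP_j}1/p=J^{-1}+O(J^{-2})$. Put
$Z_j=\sigma_j^{-1}\sum_{p\in\sP_j}z_p/\sqrt p$, and let $M$ be the product
over $j$ of
\[
 \frac{(1-Z_j)^2}2=1-Z_j+\frac1{\sigma_j^2}
 \sum_{\substack{p,q\in\sP_j\\p<q}}\frac{z_{pq}}{\sqrt{pq}}.
\]
The claims about the coefficients can be read off from this formula. At
$z_p=\zeta_p/\sqrt p$ the $j$th factor is $1-\alpha_j/\sqrt J+O(1/J)$, where
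$\alpha_j$ is a convex combination of the $\zeta_p$. Thus
$\log|M(z)|=-J^{-1/2}\sum_j\Re\alpha_j+O(1)$.
\end{proof}

\section{Negative truncation away from the square root}

We first relate long truncations to short ones. This also shows what cannot
happen on GRH.

\begin{proposition}\label{duality}
Let $\phi^*(y)=-\oint_{(1)}\tilde\phi(-s)\Delta(-s)y^{-s}ds$. Then for $x>0$
\begin{equation}\label{dual}
 T_d(x)=L(\tfrac12,\chi_d)-\sum_n\frac{\chi_d(n)}{\sqrt n}\,
 \phi^*\Big(\frac{nx}d\Big).
\end{equation}
For $A>0$ and $i\ge1$ we have $\phi^*(y)=1+O(y^{1/4})$,
$\phi^*(y)\ll y^{-A}$ and
$(y\frac d{dy})^i\phi^*(y)\ll\min(y^{1/4},y^{-A})$. On GRH,
$T_d(x)\ge-O(\min(x,d/x)^{1/2})$.
\end{proposition}

\begin{proof}
In $T_d(x)=\oint_{(1)}L(\frac12+s,\chi_d)\tilde\phi(s)x^sds$, move to
$\Re s=-1$, apply \eqref{FE}, and replace $s$ by $-s$. This gives
\eqref{dual}. The bounds for $\phi^*$ follow on moving its contour to
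$\Re s=-\frac14$ or $\Re s=A$. Finally $|T_d(x)|\le2\sqrt x$, the sum in
\eqref{dual} is $O(\sqrt{d/x})$, and GRH gives $L(\frac12,\chi_d)\ge0$.
\end{proof}

\subsection{The sign-reversing weight}

Fix $\delta\neq\frac12$ and put $\rho=\min(\delta,1-\delta)$. Let
$\varsigma=1$ if $\delta<\frac12$ and $\varsigma=-1$ otherwise. With a
sufficiently small absolute constant $c_1$, fix
\[
 0<\xi\le\frac{c_1\gamma}{(\log\gamma)^2},\qquad
 J=\lceil64(\log\xi)^2\rceil,\qquad\lambda=6J\xi.
\]
Then $e^{-\sqrt J/2}\le\xi^4$ and $\lambda\le\gamma/10$. Since
$\beta\ge\gamma/2$, we have $\beta-3\lambda\ge\gamma/5>\xi$. Write
\[
 u_n=\frac{\log n}{\log D},\qquad Z=D^{1-2\beta+6\lambda}.
\]

If $\delta<\frac12$ let $\psi_d(n)=\phi(n/D^\delta)$. If $\delta>\frac12$
let
\[
 \psi_d(n)=\phi\Big(\frac n{\sqrt D}\Big)
 +\phi^*\Big(\frac{n\sqrt D}d\Big)-\phi^*\Big(\frac{nD^\delta}d\Big)
\]
for $n\le D^{1/2+\lambda}$, and $\psi_d(n)=0$ for larger $n$. Using
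\eqref{dual} at $x=D^\delta$ and at $x=\sqrt D$ in the second case, we have
for fundamental $d\in[D,2D]$
\begin{equation}\label{shortened}
 T_d(D^\delta)=\sum_n\frac{\chi_d(n)\psi_d(n)}{\sqrt n}+O(D^{-1}).
\end{equation}

We regard $\psi_d(n)$ as a function of the real variable $d$. For such a
function $F$, let $\|F\|_{(i)}$ be the $C^i$ norm of $y\mapsto F(Dy)$ on
$[1,2]$. Then $\|\psi_d(n)\|_{(i)}\ll_i1$. For $f=\phi$ or $\phi^*$ one has
$\sum_jj^{-1}f(j^2/y)=\frac12(\log y)_++O(1)$, and each derivative of this
sum with respect to $\log y$ is bounded. So for $n\le\sqrt D$
\begin{equation}\label{profile}
 \Big\|\sum_j\frac{\psi_d(nj^2)}j-g(u_n)\log D\Big\|_{(i)}\ll_i1,\qquad
 g(u)=\frac{1-\varsigma}2\Big(\frac12-u\Big)+\frac\varsigma2(\rho-u)_+.
\end{equation}
The function $g$ is linear apart from a corner at $\rho$. Our weight
suppresses the linear part and detects the corner.

\begin{proposition}\label{sign}
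For large $D$ there is a weight $W=\sum w(l)z_l$, involving only primes in
$(D^\xi,D^{1/4}]$, with $w(l)\ll l^{-1/2}$ and with $w(l)\psi_d(n')=0$ unless
$ln'\le Z$, which has the following property. For square-free $n$ put
\[
 a_d(n)=\sum_{\substack{l,n'\\ nln'=\square}}\frac{w(l)\psi_d(n')}{\sqrt{n'}}.
\]
Then $\|a_d(n)\|_{(4)}\ll D^\epsilon n^{-1/2}$, and for $n\le D^{\xi/2}$
\begin{equation}\label{negative}
 \big\|\sqrt n\,a_d(n)+A(n)\log D\big\|_{(4)}\ll1
\end{equation}
with a number $A(n)\ge\xi^3/300$ independent of $d$.
\end{proposition}

\begin{proof}
Take $M$ from Lemma \ref{mollifier} with $y=D^\xi$. Part ii applies to
$\zeta_p=p^{-s}$ when $|s|\le1/(10\log y)$. With Cauchy's estimate it gives
\[
 \sum_l\frac{\nu(l)}{\sqrt l}\ll\xi^4,\qquad
 \sum_l\frac{\nu(l)u_l}{\sqrt l}\ll\xi^4.
\]
Here and in each $O(\xi^4)$ below, the constant is absolute. For
$0\le v\le\frac12-\lambda$ put $G(v)=\sum_l\nu(l)l^{-1/2}g(v+u_l)$. Every
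$l>1$ in this sum has $\xi<u_l\le\lambda$. Therefore
\begin{equation}\label{corner}
 G(v)=\begin{cases}O(\xi^4)&\text{if }v\le\rho-\lambda\text{ or }v\ge\rho,\\
 \frac\varsigma2(\rho-v)+O(\xi^4)&\text{if }\rho-\xi\le v\le\rho.\end{cases}
\end{equation}

Let $\sQ_1$ and $\sQ_2$ be the sets of primes for which, respectively,
\[
 0<u_p-\big(\tfrac\rho2-2\lambda\big)\le\tfrac\xi8,\qquad
 0<u_p-\big(\tfrac\rho2+2\lambda-\xi\big)\le\tfrac\xi8.
\]
These primes lie in $(y^e,D^{1/4}]$, and $s_i=\sum_{p\in\sQ_i}1/p$ lies in
$[\xi/8,1]$. Define
\[
 W=M\cdot\bigg(\sum_{p\in\sQ_1}\frac{z_p}{\sqrt p}
 -\varsigma\sum_{q\in\sQ_2}\frac{z_q}{\sqrt q}\bigg)^2.
\]
Then $w(l)\ll l^{-1/2}$, and $u_l\le\rho+5\lambda-\xi$ on the support. This
gives the restriction $ln'\le Z$. Writing $ln'=nj^2$, we obtain
$\|a_d(n)\|_{(4)}\ll\sum_{j\le D}\tau(nj^2)/(j\sqrt n)\ll D^\epsilon n^{-1/2}$
for $n\le Z$, while $a_d(n)=0$ for $n>Z$.

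Now let $v=u_n\le\xi/2$. Then $n$ is coprime to every $l$ in the support, so
$n'=nlj^2$, and $nl\le\sqrt D$. By \eqref{profile}, the estimate
\eqref{negative} holds with
\begin{align*}
 -A(n)=\sum_l\frac{w(l)}{\sqrt l}g(v+u_l)
 &=(s_1+s_2)G(v)+\sum_{i=1}^2\sum_{\substack{p,q\in\sQ_i\\p\ne q}}
 \frac{G(v+u_{pq})}{pq}\\
 &\qquad-2\varsigma\sum_{p\in\sQ_1}\sum_{q\in\sQ_2}\frac{G(v+u_{pq})}{pq}.
\end{align*}
In the last sum the argument of $G$ lies in $[\rho-\xi,\rho-\xi/4]$. All the
other arguments fall under the first case of \eqref{corner}. Hence
$A(n)\ge\frac\xi4s_1s_2-O(\xi^4)\ge\xi^3/300$, if $c_1$ is small enough.
\end{proof}

In the rest of this section $N$ is a fixed power of $D$, and $R,\sL$ are
given by Lemma \ref{long}. Thus $\sL=D^{o(1)}$. Write
$R^2=\sum_m\varrho(m)z_m$. By Cauchy--Schwarz,
\begin{equation}\label{rho}
 0\le\varrho(m)\le\varrho(1)=1,\qquad\sum_m\varrho(m)\le N.
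\end{equation}

\subsection{Determination of expectation}

Let $\sA$ be the set of primes $p\equiv1\bmod4$ in $[\sqrt D,\sqrt{2D}]$.
For $p,q\in\sA$ put $\chi_{pq}(n)=(\frac np)(\frac nq)$. When $p\ne q$ this
is the character of the fundamental discriminant $pq\in[D,2D]$. Define
\[
 \E[f(d)]=\frac1{|\sA|^2}\sum_{p,q\in\sA}\min\Big(\frac pq,\frac qp\Big)f(pq),
 \qquad K(n)=\E[\chi_d(n)].
\]
The minimum is inserted for the sake of part ii of the next lemma.

\begin{lemma}\label{positivity}
For all positive integers $m,n$ the following hold.
\begin{enumerate}
 \item[i.] \emph{Positivity.} $K(n)\ge0$, and $K(1)\ge\frac12$.
 \item[ii.] \emph{Domination.} $|\E[F(d)\chi_d(n)]|\ll\|F\|_{(4)}K(n)$.
 \item[iii.] \emph{Mean value.} For $Y\le D$ we have
 $\sum^*_{n\le Y}K(nm)\ll D^\epsilon(1+Y/\sqrt D)$, uniformly in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S(n,t)=|\sA|^{-1}\sum_{p\in\sA}(\frac np)p^{it}$. Since
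$e^{-|u|}=\frac1\pi\int e^{iut}\frac{dt}{1+t^2}$,
\[
 \E[d^{it'}\chi_d(n)]=\frac1\pi\int_\bR\frac{S(n,t'+t)S(n,t'-t)}{1+t^2}\,dt,
 \qquad K(n)=\frac1\pi\int_\bR\frac{|S(n,t)|^2}{1+t^2}\,dt.
\]
The second formula gives $K(n)\ge0$, and together with \eqref{LS} it gives
iii. The bound for $K(1)$ is clear from the definition. By Cauchy--Schwarz
and the inequality $1+(t+t')^2\le2(1+t^2)(1+t'^2)$, the first formula gives
\[
 |\E[d^{it'}\chi_d(n)]|\le2(1+t'^2)K(n).
\]
Extending $F$ to a function of compact support, we may write
$F(d)=\int f(t')(d/D)^{it'}dt'$ on $[D,2D]$ with
$f(t')\ll\|F\|_{(4)}(1+|t'|)^{-4}$. This proves ii.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\xi=c_1\gamma/(\log\gamma)^2$ and $N=D^{\xi/5}$, and put
\[
 f(d)=\sumstar_{n\le Z}\sum_m\big(a_d(n)+\sL w(n)\big)\varrho(m)\chi_d(nm).
\]
Let $d=pq$ with $p\ne q$. The primes occurring in $W$ and $R$ do not divide
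$d$, and any $j$ with $\psi_d(nj^2)\ne0$ is less than $\sqrt D$, hence
coprime to $d$. So by \eqref{shortened}
\begin{equation}\label{factored}
 f(d)=\big(T_d(D^\delta)+\sL+O(D^{-1})\big)\,W(\chi_d)\,R(\chi_d)^2.
\end{equation}
It is enough to show that $f(pq)<0$ for some $p\ne q$.

By \eqref{rho} and parts ii and iii of Lemma \ref{positivity}, applied in
dyadic ranges, the terms with $n>D^{\xi/2}$ contribute to $\E[f]$
\[
 \ll ND^\epsilon\big(D^{-\xi/4}+(Z/D)^{1/2}\big)=o(1).
\]
Put $\rNW=\sum_m\varrho(m)K(m)\ge\frac12$. For $1<n\le D^{\xi/2}$ we have
$w(n)=0$. By \eqref{negative} and parts i and ii of the lemma, the terms
with $n\le D^{\xi/2}$ therefore contribute at most
\[
 -\Big(\frac{\xi^3}{300}\log D-O(1)\Big)
 \sumstar_{n\le D^{\xi/2}}\sum_m\frac{\varrho(m)}{\sqrt n}K(nm)
 +w(1)\sL\,\rNW.
\]
Here $K(nm)=K(n\triangle m)\ge0$. Hence the inequality $QR^2\succeq\sL R^2$
shows that the double sum is at least $\sL\,\rNW$. Since $w(1)\ll1$, we
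conclude that $\E[f]\le-1$ for large $D$.

The terms $p=q$ contribute trivially
$\ll|\sA|^{-1}NZ^{1/2}D^\epsilon=o(1)$. Thus $f(pq)<0$ for some $p\ne q$,
and \eqref{factored} gives $T_{pq}(D^\delta)<-\sL+O(D^{-1})$. This proves
\eqref{main_bound} with $\eta=\xi/2$.
\end{proof}

\subsection{The effect of a zero-free half-plane}

\begin{proof}[Proof of Theorem \ref{zero_free}]
On GRH take $\Theta=\frac12$. Let $N=D^\alpha$ with
$\eta/4<\alpha<\min(1-\Theta,\beta)$. Choose $\xi$ so small and an integer
$k$ so large that
\[
 \alpha<\beta-3\lambda,\qquad\alpha<1-\Theta-\frac1{2k}.
\]
Put $P=D^{1/(2k)}$. For $1\le i\le2k$ let $\sA_i$ be the set of primes
$p\equiv1\bmod4$ in $(2^{(i-1)/(4k^2)}P,\,2^{i/(4k^2)}P]$. In this proof
$\E$ denotes the uniform average over the fundamental discriminants
$d=p_1\cdots p_{2k}\in[D,2D]$ with $p_i\in\sA_i$. Since
$W(\chi_d)R(\chi_d)^2\ge0$, it suffices by \eqref{shortened} to show that
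\begin{equation}\label{expanded}
 \sum_{n',l,m}\frac{w(l)\varrho(m)}{\sqrt{n'}}\,
 \E\big[(\psi_d(n')+\sL\mathbf 1_{n'=1})\chi_d(n'lm)\big]<0.
\end{equation}
Write $ln'=nj^2$ with $n$ square-free.

First consider the terms with $n=m$. By \eqref{rho} and the size of the
primes in $R$,
\[
 \sum_m\varrho(m)m^{-1/4}\le\prod_{p\le(\log N)^{11/10}}(1+p^{-1/4})=D^{o(1)}.
\]
So the coefficients of these terms have absolute sum $O(D^\epsilon)$. Also
$\chi_d(n'lm)=1$ outside an event of probability $O(P^{-1}\log D)$. Their
total is therefore $\sum_m\varrho(m)\E[a_d(m)+\sL w(m)]+o(1)$, and the part
with $m>D^{\xi/2}$ is $o(1)$. Comparing constant terms in
$QR^2\succeq\sL R^2$ gives $\sum_{m\le D^{\xi/2}}\varrho(m)m^{-1/2}\ge\sL$.
By \eqref{negative}, the terms with $n=m$ sum to at most $-1$.

For the terms with $n\ne m$, put
$S_i(b,t)=|\sA_i|^{-1}\sum_{p\in\sA_i}(\frac bp)p^{it}$. Expand
$\psi_d(n')$ in the functions $(d/D)^{it}$ as in Lemma \ref{positivity}. The
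range $|t|>D^\epsilon$ is negligible. So these terms are bounded by
$o(1)+ND^\epsilon\max\Sigma$, where
\[
 \Sigma=Y^{-1/2}\sumstar_{\substack{n\le Y\\n\ne m}}
 \prod_{i=1}^{2k}|S_i(nj^2m,t)|
\]
and the maximum is over $1\le Y\le Z$, $j\le D$, $|t|\le D^\epsilon$ and $m$
with $\varrho(m)\neq0$. The integer $b=nj^2m$ is not a square, and
$\log b\ll(\log D)^2$. The explicit formula for the non-principal characters
$(\frac{\pm4b}\cdot)$ and partial summation give
$S_i(b,t)\ll P^{\Theta-1}D^\epsilon$.

Let $0\le h\le k$. Use this bound for $i>2h$, and apply Cauchy--Schwarz and
\eqref{LS} to the products $S_1\cdots S_h$ and $S_{h+1}\cdots S_{2h}$. We
obtain
\[
 \Sigma\ll D^\epsilon\,Y^{-1/2}(1+YP^{-h})P^{(\Theta-1)(2k-2h)}.
\]
On GRH take $h=0$. Otherwise, if $Y>\sqrt D$ take $h=k$. In both cases
$\Sigma\ll D^\epsilon(Z/D)^{1/2}$. In the remaining case take the least $h$
with $P^h\ge Y$. Since $2-2\Theta\le\frac12$, this gives
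\[
 \Sigma\ll D^{\Theta-1+\epsilon}Y^{-1/2}(YP)^{2-2\Theta}
 \le D^{\Theta-1+\epsilon}P.
\]
By the choice of $\alpha$, the terms with $n\ne m$ sum to $o(1)$, and
\eqref{expanded} follows.
\end{proof}

\section{Negative truncation at all lengths}

We now prove Theorem \ref{uniform}. The discriminants are $8d$ with $d$ odd
and square-free. Put $X=D/8$, and fix a smooth non-zero $\Phi\ge0$ supported
in $[1,2]$. Define
\[
 H_1(s)=s\tilde\phi(s)\tilde\Phi(1+\kappa s),\qquad
 H_2(s)=-s\tilde\phi(-s)\tilde\Phi(1+(1-\kappa)s)\Delta(-s).
\]
These are holomorphic and rapidly decaying in $|\Re s|\le\frac14$, and
$H_1(0)=H_2(0)>0$. For a polynomial $W$ supported on odd integers, and with
$h(s)$ as in \eqref{def_h}, put
\[
 F_W(s)=(1-2^{-1-2s})\zeta(1+2s)
 \prod_{p>2}\Big(1-\frac1{(p+1)p^{1+2s}}\Big)\cdot W(h(s)).
\]
For any $0<\sigma\le\frac14$ let
\begin{equation}\label{def_T}
 \sT(W)=\oint_{(\sigma)}H_1(s)x^sF_W(s)\frac{ds}s
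 -\oint_{(-\sigma)}H_2(s)\Big(\frac Dx\Big)^sF_W(s)\frac{ds}s.
\end{equation}

\begin{proposition}[Twisted first moment]\label{moment}
Fix $\theta>0$. If $1\le x\le D$ and $W$ is supported on odd
$l\le D^{1-\theta}$, then
\[
 \sumstar_{d\text{ odd}}\Phi\Big(\frac dX\Big)
 T_{8d}\big(x(d/X)^\kappa\big)W(\chi_{8d})
 =\frac{4X}{\pi^2}\sT(W)+O\big(X^{1-\theta/5}\|W\|_2\big).
\]
\end{proposition}

The main term has the familiar shape; compare Young \cite{Y09}, who treats
one twist at a time. We need to average over the twist, because $W$ will be
longer than $\sqrt D$. The proof is in Section \ref{moment_section}.

When $x$ is near $\sqrt D$, the two terms of \eqref{def_T} might cancel
apart from the residue at $0$. The compact support of $\phi$ prevents this.

\begin{lemma}\label{no_cancel}
There is an integer $j\ge2$, depending only on $\phi,\Phi,\kappa$, such that
uniformly for $\alpha\in\bR$ and small $t_0>0$,
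\[
 \max_{1.6t_0\le t\le1.7t_0}
 \Big|1-e^{i\alpha t}\frac{H_2(it)}{H_1(it)}\Big|\gg t_0^j.
\]
\end{lemma}

\begin{proof}
We first show that $\log(H_2/H_1)$ is not linear near $0$. Otherwise
$\Delta(-s)f(s)=e^{cs}H_1(s)$ identically, where $f(s)=H_2(s)/\Delta(-s)$ and
$H_1$ are entire of exponential type and $f(0)\ne0$. By Stirling's formula
$\log|\Delta(-s)|\gg|s|\log|s|$ for large $s$ with
$\frac\pi8\le\arg s\le\frac{3\pi}8$. The mean of $\log|f|$ on the circle
$|s|=r$ would then tend to $-\infty$ as $r\to\infty$, contrary to Jensen's
formula.

Let $j\ge2$ be the least index at which $\log(H_2/H_1)$ has a non-zero
Taylor coefficient. Let $E_1,E_2,E_3$ be the values of
$e^{i\alpha t}H_2(it)/H_1(it)$ at $t/t_0=1.6,\,1.65,\,1.7$. The ratio
$E_1E_3/E_2^2$ does not depend on $\alpha$. By the strict convexity of $t^j$
it equals $1+c't_0^j+O(t_0^{j+1})$ with $c'\ne0$. Hence some
$|E_i-1|\gg t_0^j$.
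\end{proof}

\subsection{Main estimates}

\begin{proof}[Proof of Theorem \ref{uniform}]
Fix a small $\theta>0$. Put $v_1=\log x$, $v_2=\log(D/x)$,
$v_0=\min(v_1,v_2)$, and
\[
 N^2=D^{1-2\theta}e^{-v_0},\quad\log y=\sqrt{\log D}\log_2D,\quad
 J=\lceil(\log_2D)^3\rceil,\quad U=(\log_2D)^2\log y.
\]
By \eqref{range}, $v_0\ge U\log_2D$. Take $V,\sL$ from Lemma \ref{short} and
$M$ from Lemma \ref{mollifier}. They involve disjoint sets of primes, and
$1/\log y=o(\sigma_0)$. We call a quantity \emph{negligible} if it is
$O_A(\sL(\log D)^{-A})$ for every $A$. Since $e^e<16$ and
$\frac\pi2<1.6<1.7e<\frac{3\pi}2$, the two lemmas give
\begin{align}
 |(VM)(h(s))|&\ll\sL e^{16\sqrt J}&&\text{for }|\Re s|\le1/\log y,\label{b1}\\
 |(VM)(h(s))|&\ll\sL e^{-\sqrt J/2}&&\text{for }|s|\le1/\log D,\label{b2}\\
 |(VM)(h(it))|&\gg\sL&&\text{for }1.6\le t\log y\le1.7.\label{b3}
\end{align}
It follows that $\sT(VM)$ is negligible. Indeed, move both contours in
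\eqref{def_T} to $\Re s=-1/\log y$ and use \eqref{b1}, and bound the residue
at $0$ by \eqref{b2} on the circle $|s|=1/\log D$.

Fix a smooth real $\omega$, supported in $[0,1]$, such that
$\hat\omega(s)=\int\omega(v)e^{-vs}dv$ has a simple zero at $0$. The
functions
\[
 B_i(s)=H_i(s)F_{VM}(s)\hat\omega(s)^2/s\qquad(i=1,2)
\]
are holomorphic in $|\Re s|\le\frac14$. Define the real functions
\[
 S_i(v)=\oint_{(0)}B_i(s)e^{-vs}ds,\qquad S(u)=S_1(u-v_1)-S_2(u-v_2).
\]
By \eqref{b1}, $S_i(v)\ll\sL\exp(16\sqrt J-|v|/\log y)$. So $S_i(v)$ is
negligible for $|v|\ge U$, as is $\int_{|v|\ge U}|S_i(v)|dv$.

We claim that for some constant $C$ there is $u$ with
\begin{equation}\label{large_S}
 |u-v_0|\le3U,\qquad|S(u)|\gg\sL(\log D)^{-C}.
\end{equation}
For $t$ as in \eqref{b3} we have $|B_i(it)|\gg\sL$. If $|v_1-v_2|>2U$,
choose $i$ with $v_i=v_0$. By Fourier inversion,
$|\int_{v_0-U}^{v_0+U}S(u)e^{iut}du|$ equals $|B_i(it)|$ up to a negligible
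error. If $|v_1-v_2|\le2U$, then up to a negligible error
\[
 \Big|\int_{v_0-U}^{v_0+3U}S(u)e^{iut}du\Big|
 =|B_1(it)|\,\Big|1-e^{i(v_2-v_1)t}\frac{H_2(it)}{H_1(it)}\Big|.
\]
By Lemma \ref{no_cancel} this is $\gg\sL(\log y)^{-j}$ for a suitable $t$.
In both cases \eqref{large_S} follows.

Choose $a\in\{5U,8U\}$ so that $u+a$ is at distance at least $U$ from
$\max(v_1,v_2)$. Then $u-a$ and $u+a$ are at distance at least $U$ from both
$v_1$ and $v_2$, so $S(u\pm a)$ are negligible. Let $\varsigma$ be the sign
of $S(u)$, let $u_\pm=(u\pm a)/2$, and define
\[
 P_\pm=\sum_p\omega(\log p-u_\pm)\frac{\log p}{\sqrt p}z_p,\qquad
 W=VM\,(P_--\varsigma P_+)^2.
\]
The polynomials $V,M,P_-,P_+$ involve disjoint sets of odd primes. The
constant term $c$ of $(P_--\varsigma P_+)^2$ is $O(\log D)$. So $W$ is a
weight with $w(1)\ll\log D$ and $\|W\|_2\le D^{o(1)}$, supported on
\[
 l\le N^2y^{6J}e^{u+a+2}\le D^{1-\theta}.
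\]
On the lines $|\Re s|=1/\log D$, the prime number theorem with its classical
error term gives
\[
 (P_--\varsigma P_+)^2(h(s))=c+\hat\omega(s)^2
 \big(e^{-u_-s}-\varsigma e^{-u_+s}\big)^2
 +O\big((1+|s|)^2e^{-(\log D)^{1/5}}\big).
\]
Insert this in \eqref{def_T}. By \eqref{b1}, up to a negligible error
\[
 \sT(W)=c\,\sT(VM)+S(u-a)+S(u+a)-2|S(u)|.
\]
Hence $-\sT(W)\gg\sL(\log D)^{-C}$.

It remains to bound the normalizing weight. Since $W$ is a weight we may
drop the square-free condition. Poisson summation then leaves only $l=1$, so
that
\[
 \sumstar_{d\text{ odd}}\Phi\Big(\frac dX\Big)W(\chi_{8d})
 \le\sum_{d\text{ odd}}\Phi\Big(\frac dX\Big)W(\chi_{8d})\ll X\log D.
\]
By Proposition \ref{moment}, some $8d\in[D,2D]$ has
$-T_{8d}(x(d/X)^\kappa)\gg\sL(\log D)^{-C-1}$. Finally
$4\log N=2\log\max(x,D/x)-4\theta\log D$, and $\theta$ is arbitrary.
\end{proof}

\subsection{The twisted first moment}\label{moment_section}

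We follow the method of Soundararajan \cite{S00}; see also \cite{SY10}. By
\cite[Lemma 2.6]{S00}, for odd $m$ and smooth $f$ compactly supported in
$\bR^+$,
\begin{equation}\label{poisson}
 \sum_{d\text{ odd}}\Big(\frac{8d}m\Big)f\Big(\frac dA\Big)
 =\frac A{2m}\sum_{k\in\zed}(-1)^kG_k(m)\check f\Big(\frac{kA}{2m}\Big),
\end{equation}
where $\check f(y)=\int(\cos+\sin)(2\pi ty)f(t)dt$. By
\cite[Lemma 2.3]{S00}, $G_k(m)$ is multiplicative in $m$. If
$p^\alpha\,\|\,k$, with $\alpha=\infty$ when $k=0$, then for $b\ge1$
\begin{equation}\label{gauss}
 G_k(p^b)=\begin{cases}
 p^b-p^{b-1}&b\le\alpha,\ b\text{ even},\\
 -p^\alpha&b=\alpha+1\text{ even},\\
 \big(\frac{kp^{-\alpha}}p\big)p^{\alpha+1/2}&b=\alpha+1\text{ odd},\\
 0&\text{otherwise}.\end{cases}
\end{equation}
Fix an odd $a\le D$. For $k\ne0$ and square-free $l$ coprime to $2a$, put
\[
 \sD_{k,l}(v)=\sum_{(n,2a)=1}\frac{G_k(nl)}{\sqrt{nl}}\,n^{-v}.
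\]

\begin{lemma}\label{dual_series}
The series $\sD_{k,l}(v)$ continues holomorphically to $\Re v>\frac12$, with
polynomial growth on vertical lines, except that when $k$ is a square it has
a simple pole at $v=1$ with residue
$\frac6{\pi^2}\prod_{p\mid2al}\frac p{p+1}$. If $\Re v=\frac12+\epsilon$ and
$1\le K,Z\le D^2$, then for complex $b_l$ supported on square-free $l\le Z$
coprime to $2a$,
\begin{equation}\label{dual_bound}
 \sum_{0<|k|\le K}\Big|\sum_lb_l\sD_{k,l}(v)\Big|
 \ll D^\epsilon(1+|v|)K^{1/2}(K+Z)^{1/2}\|b\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_p=\sum_{b\ge0}G_k(p^b)p^{-b(v+1/2)}$ and $E'_p=p^v(E_p-1)$. Then
\[
 \sD_{k,l}(v)=\prod_{p\nmid2al}E_p\prod_{p\mid l}E_p'.
\]
For $p\nmid k$ we have $E_p=1+(\frac kp)p^{-v}$. Write $k=k_1k_2^2$ with
$k_1$ square-free, and let $\chi$ be the primitive character attached to
$\bQ(\sqrt{k_1})$. It follows that $\sD_{k,l}(v)$ is $L(v,\chi)$ times a
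product which converges absolutely in $\Re v>\frac12$. If $k$ is a square
and $v=1$, then \eqref{gauss} gives $E_p=1+1/p$ and $E'_p=1$ for every odd
$p$. This yields the residue.

Now let $\Re v=\frac12+\epsilon$. If $p^\alpha\,\|\,k$ with $\alpha\ge1$,
then $|E_p|\le\alpha+2$ and $|E'_p|\le(\alpha+1)\sqrt p$, and $|E'_p|\le1$
when $\alpha=1$. So for square-free $g\mid k$ coprime to $2a$,
\[
 |\sD_{k,g}(v)|\ll D^\epsilon(g,k_2)^{1/2}|L(v,\chi)|.
\]
For $p\nmid k$ we have $E'_p/E_p=((\frac kp)-p^{-v})/(1-p^{-2v})$. Hence,
with $g=(k,l)$,
\[
 \sD_{k,l}(v)=\sD_{k,g}(v)\prod_{p\mid l/g}(1-p^{-2v})^{-1}
 \sum_{fm=l/g}\frac{\mu(f)}{f^v}\Big(\frac km\Big).
\]
Fix $k_2$. The symbol itself enforces $(m,k)=1$, so
\[
 \Big|\sum_lb_l\sD_{k,l}(v)\Big|\ll D^\epsilon|L(v,\chi)|
 \sum_{g\mid k}\sum_{f\le Z}\frac{(g,k_2)^{1/2}}{f^{1/2}}
 \Big|\sum_{m\le Z/g}c_{g,f}(m)\Big(\frac{k_1}m\Big)\Big|,
\]
where $c_{g,f}(m)\ll|b_{gfm}|$ does not depend on $k_1$. Sum over
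$|k_1|\le K/k_2^2$ and apply Cauchy--Schwarz in $(k_1,g,f)$. By
\eqref{second} and \eqref{LS} the result is
\[
 \ll D^\epsilon(1+|v|)\frac{K^{1/2}}{k_2}
 \bigg(\sum_{g,f,m}(g,k_2)\Big(\frac K{k_2^2}+\frac Zg\Big)
 |b_{gfm}|^2\bigg)^{1/2}.
\]
The last factor is $\ll D^\epsilon(K+Z)^{1/2}\|b\|_2$. Summing over $k_2$
proves \eqref{dual_bound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
We may assume $\|W\|_2=1$. Put $Z=D^{1-\theta}$ and $Y=X^{\theta/4}$. Each
error below will be
\begin{equation}\label{allowed}
 \ll X^\epsilon\big(X/Y+Y(XZ)^{1/2}\big)\ll X^{1-\theta/5}.
\end{equation}
Define $T_{8d}$ for all odd $d$ by the Kronecker symbol, and insert
$\mu^2(d)=\sum_{a^2\mid d}\mu(a)$.

\subsubsection*{The terms $a>Y$}
Here $d=b^2d_0$ with $d_0$ square-free and $b>Y$, and each $d$ occurs at
most $\tau(b)$ times. Mellin inversion on $\Re s=\epsilon$ and
\eqref{second} give $\sum_{d_0}|T_{8d}|^2\ll X^{1+\epsilon}/b^2$. By
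\eqref{LS}, $\sum_{d_0}|W(\chi_{8d})|^2\ll X^\epsilon(X/b^2+Z)$.
Cauchy--Schwarz and summation over $b$ give a bound within \eqref{allowed}.

\subsubsection*{Poisson summation}
Let $f_n(t)=\Phi(t)\phi(n/(xt^\kappa))$. Its derivatives are bounded
uniformly in $n$ and $x$, and
\begin{equation}\label{mellin_f}
 \tilde f_n(1-z)=\oint_{(1)}\tilde\phi(s)\Big(\frac xn\Big)^s
 \tilde\Phi(1-z+\kappa s)\,ds.
\end{equation}
By \eqref{poisson}, the terms $a\le Y$ equal
\begin{equation}\label{after_poisson}
 \frac X2\sum_{\substack{a\le Y\\a\text{ odd}}}\frac{\mu(a)}{a^2}
 \sum_k(-1)^kI(a,k),\qquad
 I(a,k)=\sum_{(nl,2a)=1}\frac{w(l)G_k(nl)}{n^{3/2}\,l}
 \check f_n\Big(\frac{kX}{2a^2nl}\Big).
\end{equation}
Since $nl\le2DZ$, we may discard $|k|>K_0=Y^2ZX^\epsilon$.

\subsubsection*{The term $k=0$}
By \eqref{gauss}, only $n=lj^2$ contributes. Extending the sum to all odd
$a$ costs $O(X^{1+\epsilon}/Y)$ and gives
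\[
 \frac{4X}{\pi^2}\sum_l\frac{w(l)}{\sqrt l}\sum_{j\text{ odd}}
 \frac{\tilde f_{lj^2}(1)}j\prod_{p\mid lj}\frac p{p+1}.
\]
Inserting \eqref{mellin_f} and forming the Euler product, we obtain
$4X/\pi^2$ times the first integral in \eqref{def_T}.

\subsubsection*{The terms $k\ne0$}
Put $\Gamma_\pm(z)=\Gamma(z)(\cos\pm\sin)(\frac{\pi z}2)$. For $\pm y>0$ we
have $\check f(y)=\oint_{(1/2)}\tilde f(1-z)\Gamma_\pm(z)(2\pi|y|)^{-z}dz$.
So, with $\pm$ the sign of $k$,
\begin{multline*}
 I(a,k)=\oint_{(1/2)}\oint_{(1)}\tilde\phi(s)x^s\tilde\Phi(1-z+\kappa s)
 \Gamma_\pm(z)\Big(\frac{a^2}{\pi|k|X}\Big)^z\\
 \times\sum_{(l,a)=1}w(l)l^{z-1/2}\sD_{k,l}(1+s-z)\,ds\,dz.
\end{multline*}
The integrand decays rapidly in both variables. Move $s$ to
$\Re s=\epsilon$. By \eqref{dual_bound}, the new integrals with
$K/2<|k|\le K\le K_0$ contribute to \eqref{after_poisson}
\[
 \ll X^\epsilon\sum_{a\le Y}\frac X{a^2}\cdot\frac a{(KX)^{1/2}}
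 \cdot K^{1/2}(K+Z)^{1/2}\ll X^\epsilon Y(XZ)^{1/2}.
\]

When $k=j^2$ we pass a pole at $s=z$, which contributes to $I(a,k)$
\[
 \frac6{\pi^2}\oint_{(1/2)}\tilde\phi(z)x^z\tilde\Phi(1-(1-\kappa)z)
 \Gamma_+(z)\Big(\frac{a^2}{\pi j^2X}\Big)^z
 \sum_{(l,a)=1}w(l)l^{z-1/2}\prod_{p\mid2al}\frac p{p+1}\,dz.
\]
Moving $z$ far to the right shows that we may restore the terms $j^2>K_0$.
On $\Re z=1$ we sum over $j$, using
$\sum_{j\ge1}(-1)^jj^{-2z}=(2^{1-2z}-1)\zeta(2z)$. This function is entire,
so we may then move to $\Re z=\epsilon$. There we extend the sum over $a$,
at a cost $O(X^{1+\epsilon}/Y)$, to
\[
 \sum_{(a,2l)=1}\mu(a)a^{2z-2}\prod_{p\mid a}\frac p{p+1}
 =\prod_{p\nmid2l}\Big(1-\frac1{(p+1)p^{1-2z}}\Big).
\]
The functional equation of $\zeta$ and the duplication formula give
\[
 \tfrac12\Gamma_+(z)\pi^{-z}(2^{1-2z}-1)\zeta(2z)
 =8^{-z}\Delta(z)(1-2^{2z-1})\zeta(1-2z).
\]
So the poles contribute to \eqref{after_poisson}
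\[
 \frac{4X}{\pi^2}\oint_{(\epsilon)}\tilde\phi(z)\tilde\Phi(1-(1-\kappa)z)
 \Delta(z)\Big(\frac xD\Big)^zF_W(-z)\,dz.
\]
On putting $z=-s$, this becomes $4X/\pi^2$ times the second term of
\eqref{def_T}, including its sign.
\end{proof}

\end{document}
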